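\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\Horn}{\mathrm{Horn}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\unip}{\mathrm{unip}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\dom}{\trianglelefteq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
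\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Levels of irreducible representations and Horn's inequalities]
{Levels of irreducible representations \\ of the general linear groups and Horn's inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atobe--Kondo--Yasuda attached a compact open subgroup $\K_\lambda$ of $\GL_n$ over a non-archimedean local field to each partition $\lambda$, and found the first $\lambda$ at which a given irreducible representation has a nonzero fixed vector. In this paper, we find all such $\lambda$, for every irreducible representation. They are the integral spectra of the Hermitian matrices that majorize a weighted sum of orthogonal projections, whose weights and ranks are read off from the Zelevinsky multisegment. The proof combines the Godement--Jacquet functional equation with positivity in the cocenter of the affine Hecke algebra.
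\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $F$ be a non-archimedean local field, with ring of integers $\oo$ and maximal ideal $\pp$, and put $G_n=\GL_n(F)$. Write $\PP_n$ for the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, and put
\[
\K_\lambda=\{g\in\GL_n(\oo)\mid g_{i,j}\equiv\delta_{i,j}\bmod\pp^{\lambda_i}\text{ for all }i,j\}.
\]
We call $\lambda$ a \emph{level} of a representation $\pi$ of $G_n$ if $\pi^{\K_\lambda}\ne0$.

Suppose that $\pi$ is irreducible, with conductor $c_\pi$. If $\pi$ is generic, the newform theory of Casselman \cite{C1} and Jacquet--Piatetski-Shapiro--Shalika \cite{JPSS,J} shows that $(m,0,\dots,0)$ is a level exactly when $m\ge c_\pi$. The corresponding oldforms were described by Reeder \cite{R}. Still for generic $\pi$, Miyauchi--Yamauchi \cite{MY} determined the levels of the form $(m,\dots,m)$.

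The whole family $\K_\lambda$ was introduced by Atobe--Kondo--Yasuda \cite{AKY} in order to remove the genericity hypothesis. (They list the parts in increasing order, which gives a conjugate group.) Let $\pi^{(i)}$ be obtained from $\pi$ by taking the highest derivative $i$ times, and define $\lambda_\pi$ by $(\lambda_\pi)_i=c_{\pi^{(i-1)}}-c_{\pi^{(i)}}$. This is a partition of $c_\pi$, and \cite[Theorem 1.1]{AKY} says that
\begin{equation}\label{eq:AKY}
\dim\pi^{\K_{\lambda_\pi}}=1,\qquad \pi^{\K_\lambda}=0\ \text{ if }|\lambda|<c_\pi,
\end{equation}
and that $\pi^{\K_\lambda}=0$ if $\lambda$ precedes $\lambda_\pi$ lexicographically, starting from the smallest parts. It leaves open which of the remaining partitions are levels. Already among those of size $c_\pi$, some are and some are not.

\subsection{Main results}
We give the complete answer. To $\pi$ we attach a list $\Sigma_\pi$ of pairs $(t_j,l_j)$, as follows.
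\begin{itemize}
\item Consider the segments in the Zelevinsky multisegment of $\pi$ whose cuspidal representation $\rho\in\Irr(G_d)$ is not an unramified character. Each of them, of length $l$, contributes $d$ copies of $(c_\rho/d,\,l)$.
\item The other segments define a representation $\pi_\unip$. Each column of $\lambda_{\pi_\unip}$, of length $l$, contributes $(1,l)$.
\item A pair $(0,l)$ is added to make $\sum_jl_j=n$.
\end{itemize}

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\pi$ be any irreducible representation of $G_n$, and let $\lambda\in\PP_n$. Then $\pi^{\K_\lambda}\neq0$ if and only if there are orthogonal projections $P_j$ of $\C^n$, of rank $l_j$, such that
\[
\diag(\lambda_1,\dots,\lambda_n)-\sum_jt_jP_j
\]
is positive semidefinite. This holds if and only if $\lambda$ satisfies the finite system \eqref{eq:horn} of linear inequalities of Horn type.
\end{thm}

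There is no restriction on the characteristic of $F$, on its residue field, or on the ramification of $\pi$. We note two consequences.

\begin{cor}\label{cor:intro}
Let $\pi$ be an irreducible representation of $G_n$.
\begin{enumerate}
\item Every level $\lambda$ of $\pi$ satisfies $\lambda_{i+1}+\dots+\lambda_n\ge c_{\pi^{(i)}}$ for $0\le i<n$. If $\pi$ has depth zero, these inequalities characterize the levels.
\item Every level of $\pi$ contains a level of size exactly $c_\pi$.
\end{enumerate}
\end{cor}

Part (1) contains both vanishing assertions of \cite{AKY}, although we do use \eqref{eq:AKY} in our proof. In positive depth, the levels of size $c_\pi$ need not form an interval for the dominance order (Example \ref{ex} (3)), so no comparison of polygons can describe them.

The dimensions of the spaces $\pi^{\K_\lambda}$ are not determined by $\Sigma_\pi$, as the formulas for $n=2$ in \cite{MY} show, and we do not give a closed formula for them.

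The proof of Theorem \ref{thm:intro} has three steps.
\begin{description}
\item[Step 1] Solve the analogous problem with $\pi$ replaced by a semisimple matrix.
\item[Step 2] Treat the case $\pi=\pi_\unip$.
\item[Step 3] When $L(s,\pi)=1$, compare the levels of $\pi$ with those of matrices.
\end{description}

\subsection{Levels of matrices}
We say that $\gamma\in G_n$ has level $\lambda$ if there are lattices $L'\subset L$ with $L/L'$ of type $\lambda$ and $\gamma L'\subset L$. For semisimple $\gamma$, Klyachko's theorem gives a necessary condition in terms of Hermitian matrices. For the converse, we follow the route by which Fontaine--Rapoport \cite{FR} proved the converse of Mazur's inequality: we choose a generic filtration and apply a one-sided version of Laffaille's theorem \cite{La}. This produces lattices over $F$ even when the weights $t_j$ are not integers.

\subsection{The unipotent case}
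By the Mackey decomposition of \cite{AKY}, the function $\lambda\mapsto\dim\pi^{\K_\lambda}$ is the image of a Schur positive symmetric function in the completed Hall algebra. We identify its lowest terms with multiplicities of characters of $1+\varpi M_n(\oo)$, and detect these characters in Jacquet modules.

\subsection{The case where $L(s,\pi)=1$}
The Godement--Jacquet functional equation was used in \cite[Section 7]{AKY} to bound $|\lambda|$. We use it to express $\dim\pi^{\K_\lambda}$ as the value of an invariant distribution on a spherical function. For $\pi$ supported on one cuspidal line, only matrices whose eigenvalues all have the same valuation contribute. As in Clozel's work on compact traces \cite{Cl}, this truncation is controlled by Casselman's character formula. Results of He--Nie \cite{HN} then give
\[
\dim\pi^{\K_\lambda}=\sum_\alpha a_\alpha(\lambda)\,m_\alpha(\pi),\qquad a_\alpha(\lambda)\ge0,\quad m_\alpha(\pi)\ge0,
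\]
where $m_\alpha(\pi)$ is a multiplicity of characters of a pro-$p$ group (Theorem \ref{thm:formula}). The same coefficients $a_\alpha(\lambda)$ govern the levels of matrices. Since there is no cancellation, we can pass from matrices to representations and back.

\subsection{Organization}
Section \ref{sec:statements} contains the full statement and examples. Step 1 is carried out in Section \ref{sec:lattices}. Section \ref{sec:functors} collects what we need on induction, derivatives and Jacquet modules, and Step 2 is Section \ref{sec:unip}. The formula above is proved in Section \ref{sec:formula}. In Section \ref{sec:ram} we finish Step 3 and put the cases together.

\subsection*{Notation}
Representations are smooth and complex. We fix a uniformizer $\varpi$, put $\F_q=\oo/\pp$, and normalize the valuation of $\overline F$ by $\val(\varpi)=1$. We fix an additive character $\psi$ of $F$ with conductor $\oo$. \emph{From Section \ref{sec:lattices} on, $F$ has characteristic zero}; this assumption is removed in Section \ref{sec:charp}.

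For a partition $\lambda$, we write $\lambda'$ for its conjugate, $\varpi^\lambda=\diag(\varpi^{\lambda_i})$, and $M_\lambda=\bigoplus_i\oo/\pp^{\lambda_i}$. A module isomorphic to $M_\lambda$ has \emph{type} $\lambda$. The dominance order on partitions of the same size is denoted by $\dom$. The symbols $\sfs_\lambda,\sfh_\lambda,\sfe_\lambda$ stand for the Schur, complete and elementary symmetric functions, and $\langle\,,\rangle$ for the Hall inner product \cite{M}. For Hermitian matrices, $A\ge B$ means that $A-B$ is positive semidefinite.

\section{Statements of the main results}\label{sec:statements}

\subsection{The profile of a representation}
We write $Z(\mm)$ for the irreducible representation attached to a multisegment $\mm=\Delta_1+\dots+\Delta_r$ by Zelevinsky \cite{Z}. It occurs once in the standard module $Z(\Delta_1)\times\dots\times Z(\Delta_r)$. The length of a segment $\Delta=[a,b]_\rho$ is $l(\Delta)=b-a+1$. The \emph{line} of $\rho$ is $\{\rho|\cdot|^i\mid i\in\Z\}$.

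A segment is \emph{unipotent} if $\rho$ is an unramified character of $F^\times$, and $Z(\mm)$ is unipotent if all its segments are. Any other cuspidal $\rho\in\Irr(G_d)$ is called \emph{ramified}; it satisfies $c_\rho\ge d$. Grouping the segments, we can write every $\pi\in\Irr(G_n)$ as
\begin{equation}\label{eq:lines}
\pi=\pi_0\times\pi_1\times\dots\times\pi_r,
\end{equation}
where $\pi_0=\pi_\unip$ is unipotent and $\pi_1,\dots,\pi_r$ are supported on distinct ramified lines.

\begin{defi}
A \emph{profile of size $n$} is a finite unordered list $\Sigma$ of pairs $(t_j,l_j)\in\Q_{\ge0}\times\Z_{\ge0}$ with $\sum_j l_j=n$; pairs with $l_j=0$ are ignored. We denote by $\Horn(\Sigma)$ the set of $\lambda\in\PP_n$ such that $\diag(\lambda)\ge\sum_jt_jP_j$ for some orthogonal projections $P_j$ of $\C^n$ of rank $l_j$. We also put
\[
\lambda_\Sigma=\sum_j(\underbrace{t_j,\dots,t_j}_{l_j},0,\dots,0)\in\Q^n .
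\]
\end{defi}

The list $\Sigma_\pi$ of the introduction is a profile of size $n$. Up to merging pairs with $t_j=0$, it is the union of the $\Sigma_{\pi_i}$. By \cite[Proposition 2.4]{AKY}, we have $\lambda_{\Sigma_\pi}=\lambda_\pi$. The same proposition identifies the columns of $\lambda_{\pi_\unip}$ with the lengths of the segments in the multisegment denoted there by $(\mm_\unip)^{\mathrm{ram}}$.

\subsection{Main results}
Let $\Sigma$ be a profile of size $n$. Choose integers $0\le r_j\le l_j$ and partitions $\kappa^j$ with at most $r_j$ rows and at most $l_j-r_j$ columns, and put $r=\sum_jr_j$. For each $\kappa$ such that $\sfs_\kappa$ occurs in $\prod_j\sfs_{\kappa^j}$, consider the inequality
\begin{equation}\label{eq:horn}
\sum_{i=1}^r\lambda_{\kappa_i+r+1-i}\ \ge\ \sum_jr_jt_j .
\end{equation}
We call these the \emph{Horn inequalities of $\Sigma$}. Let $\Lev(\pi)\subset\PP_n$ be the set of levels of $\pi$.

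\begin{thm}\label{thm:main}
For $\pi\in\Irr(G_n)$ and $\lambda\in\PP_n$, the following are equivalent:
\begin{enumerate}
\item $\lambda\in\Lev(\pi)$;
\item $\lambda\in\Horn(\Sigma_\pi)$;
\item $\lambda$ satisfies the Horn inequalities of $\Sigma_\pi$.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex}
(1) If $\pi=\chi\circ\det$, then $\Sigma_\pi$ is the single pair $(c_\chi,n)$, and the condition is $\lambda_n\ge c_\chi$.

(2) If $\pi$ is generic, then $l_j=1$ whenever $t_j>0$. By the Schur--Horn theorem, the condition is that $\lambda_1+\dots+\lambda_r$ is at least the sum of the $r$ largest $t_j$, for each $r$.

(3) Let $\rho\in\Irr(G_2)$ be cuspidal, and let $\pi=Z([1,l]_\rho)\in\Irr(G_{2l})$. A sum of two projections of rank $l$ in $\C^{2l}$ has eigenvalues $1\pm x_1,\dots,1\pm x_l$, where the $x_i\in[0,1]$ are arbitrary. Hence
\[
\pi^{\K_\lambda}\ne0\iff\lambda_i+\lambda_{2l+1-i}\ge c_\rho\quad(1\le i\le l).
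\]
For $l=2$ and $c_\rho=4$, both $(4,4,0,0)$ and $(2,2,2,2)$ are levels. The partitions $(4,2,1,1)$ and $(3,3,2,0)$ lie between them in the dominance order, but are not levels.
\end{ex}

\section{Preliminaries on lattices and Hermitian matrices}\label{sec:lattices}

\subsection{The sets $\Horn(\Sigma)$}

\begin{lem}\label{lem:horn}
Let $\Sigma$ be a profile of size $n$, and let $\lambda\in\PP_n$.
\begin{enumerate}
\item Suppose that $\Sigma$ is the union of profiles $\Sigma_i$, and that $M_\lambda$ has a filtration whose $i$-th graded piece has type in $\Horn(\Sigma_i)$. Then $\lambda\in\Horn(\Sigma)$.
\item If $\lambda\in\Horn(\Sigma)$, then
\begin{equation}\label{eq:tail}
\sum_{a>i}\lambda_a\ge\sum_{a>i}(\lambda_\Sigma)_a\qquad(0\le i<n).
\end{equation}
\item Suppose that every $t_j$ is $0$ or $1$. If \eqref{eq:tail} holds, then $\lambda$ contains a partition $\mu\dom\lambda_\Sigma$, and $\lambda\in\Horn(\Sigma)$.
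\end{enumerate}
\end{lem}
\begin{proof}
If a module of type $\lambda\in\PP_n$ over a discrete valuation ring has a filtration with graded pieces of types $\mu^i$, then $\diag(\lambda)$ is a sum of Hermitian matrices with spectra $\mu^i$, padded with zeros. This combines theorems of Green--Klein and Klyachko; see \cite{Fu}. It gives (1).

The sum of the $n-i$ smallest eigenvalues of a Hermitian matrix is its minimal trace on a subspace of dimension $n-i$. Hence it is superadditive, and (2) follows.

In (3), let $\nu=\lambda_\Sigma'$, whose parts are the $l_j$ with $t_j=1$. The first $b$ columns of $\lambda$ contain $\min_i(ib+\sum_{a>i}\lambda_a)$ boxes. By \eqref{eq:tail}, this is at least $\nu_1+\dots+\nu_b$. So the first $|\nu|$ boxes of $\lambda$, read column by column, form a partition $\mu\dom\nu'$. The Gale--Ryser theorem writes $\diag(\mu)$ as a sum of diagonal projections of ranks $\nu_1,\nu_2,\dots$.
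\end{proof}

\subsection{Levels of matrices}
Let $V=F^n$ and $\gamma\in G_n$. We denote by $\Lev(\gamma)$ the set of $\lambda\in\PP_n$ for which there are lattices $L'\subset L$ in $V$ with $L/L'\cong M_\lambda$ and $\gamma L'\subset L$. Equivalently, some conjugate of $\gamma$ lies in $M_n(\oo)\varpi^{-\lambda}$.

\begin{lem}\label{lem:graded}
Let $0=V_0\subset\dots\subset V_r=V$ be a $\gamma$-stable flag, and let $\lambda\in\Lev(\gamma)$. Then $M_\lambda$ has a filtration whose $i$-th graded piece has type in $\Lev(\gamma|_{V_i/V_{i-1}})$.
\end{lem}
\begin{proof}
Filter $L/L'$ by the images of the $L\cap V_i$. The $i$-th graded piece is the quotient of the lattices that $L$ and $L'$ induce in $V_i/V_{i-1}$.
\end{proof}

A \emph{filtration of type $\lambda$} is a chain of subspaces $V=\Fil^0\supset\Fil^1\supset\cdots$ with $\dim\Fil^i=\lambda'_i$ for $i\ge1$. For a subspace $W$, put $\deg W=\sum_{i\ge1}\dim(W\cap\Fil^i)$. If $W$ is $\gamma$-stable, put
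\[
\delta(W)=|\lambda|-\deg W+\val\det(\gamma|_{V/W}).
\]
The next lemma is a one-sided variant of \cite[Th\'eor\`eme 3.2]{La}; compare \cite[Proposition 1.3]{FR}. Its proof is modeled on Langton's argument for semistable reduction \cite{Lan}.

\begin{lem}\label{lem:laffaille}
If there is a filtration of type $\lambda$ such that $\delta(W)\ge0$ for every $\gamma$-stable subspace $W\subset V$, then $\lambda\in\Lev(\gamma)$.
\end{lem}
\begin{proof}
For a lattice $L$, put $L^+=\sum_{i\ge0}\varpi^{-i}(L\cap\Fil^i)$ and $T(L)=\gamma^{-1}L^+$. A basis of $L$ adapted to the filtration shows that $L^+/L\cong M_\lambda$. So it suffices to find $L$ with $L\subset T(L)$. Note that $T$ preserves inclusions and indices.

Start with any $L_0$, and put $L_{m+1}=L_m\cap T(L_m)$. Let $u_m$ be the length of $L_m/L_{m+1}$. The injection
\[
L_{m+1}/L_{m+2}\hookrightarrow T(L_m)/T(L_{m+1})
\]
shows that $u_{m+1}\le u_m$. Hence $u_m$ is a constant $u$ for large $m$, and we have to prove that $u=0$. For large $m$ the injection is bijective, so that $T(L_m)=L_{m+1}+T(L_{m+1})$. Iterating, we get
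\begin{equation}\label{eq:iterate}
T(L_m)=L_{m+1}+T(L_{m'})\qquad(m'>m\gg0).
\end{equation}

Let $L_\infty=\bigcap_mL_m$, and let $W$ be its span. Since $\gamma L_{m+1}\subset\varpi^{-\lambda_1}L_m$, the space $W$ is $\gamma$-stable. Choose a complement $U$ of $W$ such that $\Fil^i=(W\cap\Fil^i)\oplus(U\cap\Fil^i)$ for all $i$. By compactness, for each $a$ we have $L_m\subset L_\infty+\varpi^aL_0$ when $m$ is large. For large $a$, the projection of $\varpi^aL_0$ to $W$ lies in $L_\infty$. Therefore, for large $m$, we have $L_m=L_\infty\oplus N_m$ with lattices $N_m\subset U$ that tend to $0$. Moreover $L_m^+=L_\infty^+\oplus N_m^+$.

Let $\bar\gamma$ be the automorphism of $V/W\cong U$ induced by $\gamma$. Projecting \eqref{eq:iterate} to $V/W$ and taking $m'$ large, we obtain $\bar\gamma^{-1}N_m^+=N_{m+1}$. The left side has volume $q^{\delta(W)}\vol(N_m)$, and the right side has volume $q^{-u}\vol(N_m)$. Thus $u=-\delta(W)\le0$.
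\end{proof}

We say that a semisimple $\gamma\in G_n$ \emph{has profile} $\Sigma=((t_j,l_j))_j$ if its distinct eigenvalues $x_j\in\overline F$ have multiplicities $l_j$ and valuations $-t_j$.

\begin{prop}\label{prop:matrix}
Let $\gamma$ be semisimple with profile $\Sigma$. For $\lambda\in\PP_n$, the following are equivalent:
\begin{enumerate}
\item $\lambda\in\Lev(\gamma)$;
\item $\lambda\in\Horn(\Sigma)$;
\item $\lambda$ satisfies the Horn inequalities of $\Sigma$.
\end{enumerate}
Moreover, every element of $\Lev(\gamma)$ contains an element of $\Lev(\gamma)$ of size $\sum_jt_jl_j$.
\end{prop}
\begin{proof}
Assume (1). Extend scalars to a finite extension of $F$ that splits $\gamma$, of ramification index $e$. The type becomes $e\lambda$. All parts of a level of the scalar matrix $x_j\one_{l_j}$ are at least $et_j$. Apply Lemmas \ref{lem:graded} and \ref{lem:horn} (1) to a flag whose graded pieces are the eigenspaces, and divide by $e$. This gives (2).

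For the other implications we recall some Schubert calculus \cite{Fu}. Let $E=\bigoplus_jE_j$ be a vector space over an algebraically closed field of characteristic zero, with $\dim E_j=l_j$. A complete flag $A_\bullet$ in $E$ defines a filtration of type $\lambda$, namely $\Fil^i=A_{\lambda'_i}$. For a subspace $W$ of codimension $r$, we have
\[
|\lambda|-\deg W=\sum_{i=1}^r\lambda_{a_i(W)},
\]
where $a_1(W)>\dots>a_r(W)$ are the indices $a$ with $W\cap A_a=W\cap A_{a-1}$. The conditions $a_i(W)\ge\kappa_i+r+1-i$ define a Schubert variety $\Omega_\kappa$. Its class is $\sfs_\kappa$ evaluated at the Chern roots of the quotient bundle.

Let $X$ be the product of Grassmannians parametrizing the subspaces $W=\bigoplus_jW_j$ with $W_j$ of codimension $r_j$ in $E_j$. The quotient bundle splits on $X$. Hence the class of $\Omega_\kappa$ has nonzero restriction to $X$ if and only if $\sfs_\kappa$ occurs in some product $\prod_j\sfs_{\kappa^j}$ as in \eqref{eq:horn}. In that case $\Omega_\kappa$ meets $X$ for every flag. Otherwise, by Kleiman's transversality theorem, it misses $X$ for a generic flag. Call a flag \emph{good} if
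\begin{equation}\label{eq:good}
|\lambda|-\deg W\ge\sum_jt_j\dim(E_j/W_j)\qquad\text{for all }W=\textstyle\bigoplus_jW_j .
\end{equation}
We conclude that the existence of a good flag implies (3), and that (3) implies that a generic flag is good.

Assume (2). Let $B\colon\bigoplus_j\C^{l_j}\to\C^n$ restrict on $\C^{l_j}$ to $\sqrt{t_j}$ times an isometry onto the image of $P_j$. Then $BB^*=\sum_jt_jP_j$. The matrix $B^*B$ is unitarily conjugate to $BB^*$, and its diagonal blocks are $t_j\one_{l_j}$. So there is a Hermitian matrix $H$ with spectrum $\lambda$ whose $j$-th diagonal block is $\ge t_j\one_{l_j}$. Let $A_a$ be spanned by orthonormal eigenvectors of $H$ for $\lambda_1,\dots,\lambda_a$. Then $H$ is the sum of the orthogonal projections onto $\Fil^1,\Fil^2,\dots$, so its trace on $W$ is at least $\deg W$. Thus $|\lambda|-\deg W$ is at least the trace of $H$ on $W^\perp$. This proves \eqref{eq:good}, and hence (3).

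Assume (3). Take for $E_j$ the eigenspaces of $\gamma$ in $V\otimes\overline F$. The $F$-rational flags are Zariski dense, so one of them is good. For a $\gamma$-stable $W\subset V$, the inequality \eqref{eq:good} reads $\delta(W)\ge0$. Lemma \ref{lem:laffaille} gives (1).

For the last assertion, keep this filtration, and suppose that $\delta(0)=|\lambda|-\sum_jt_jl_j$ is positive. On $\gamma$-stable subspaces of $V$, the function $\delta$ takes non-negative integer values and satisfies
\[
\delta(W\cap W')+\delta(W+W')\le\delta(W)+\delta(W').
\]
As $\delta(V)=0$, there is a smallest $W_0$ with $\delta(W_0)=0$. We have $\deg W_0\ge\delta(0)>0$. Let $i\ge1$ be maximal with $W_0\cap\Fil^i\ne0$. Replace $\Fil^i$ by a hyperplane in it that contains $\Fil^{i+1}$ but not $W_0\cap\Fil^i$. This removes one box from $\lambda$. It lowers each $\delta(W)$ by at most $1$, and does not change $\delta(W)$ when $W\supset W_0$. So Lemma \ref{lem:laffaille} still applies, and we conclude by induction on $|\lambda|$.
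\end{proof}

\section{Induction, derivatives and Jacquet modules}\label{sec:functors}

\subsection{The Mackey decomposition}
For lattices $L'\subset L$ in $F^n$, the group $\K_{L,L'}=\{g\in\GL(L)\mid(g-1)L\subset L'\}$ is conjugate to $\K_\lambda$, where $\lambda$ is the type of $L/L'$. For a representation $\pi$ of $G_n$ of finite length, define a function $d_\pi$ on finite $\oo$-modules by $d_\pi(M_\lambda)=\dim\pi^{\K_\lambda}$ if $\lambda\in\PP_n$, and $d_\pi(M_\lambda)=0$ otherwise. Then \cite[Proposition 5.2]{AKY} reads
\begin{equation}\label{eq:mackey}
d_{\pi_1\times\pi_2}(M)=\sum_{N\subset M}d_{\pi_1}(N)\,d_{\pi_2}(M/N).
\end{equation}
The right side is the product in the completed Hall algebra of $\oo$, which is commutative \cite[Chapter II]{M}.

\subsection{The highest derivative}

\begin{prop}\label{prop:tail}
If $\pi\in\Irr(G_n)$ and $\lambda\in\Lev(\pi)$, then $\pi^{(1)}$ has a level contained in $(\lambda_2,\dots,\lambda_n)$. Consequently $\lambda_{i+1}+\dots+\lambda_n\ge c_{\pi^{(i)}}$ for all $i$.
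\end{prop}
\begin{proof}
Say $\pi^{(1)}\in\Irr(G_m)$, where $m<n$. Let $U$ be the group of upper unitriangular matrices whose upper left block of size $m$ is $\one_m$. Up to an unramified twist, $\pi^{(1)}$ is the space of coinvariants of $\pi$ for the character $\psi(u_{m+1,m+2}+\dots+u_{n-1,n})$ of $U$. Let $\ell\colon\pi\to\pi^{(1)}$ be the quotient map.

By \cite[Corollary 6.8]{Z}, the restriction of $\pi$ to the mirabolic subgroup $UG_{n-1}$ is homogeneous. This means that $\ell$ is nonzero on each of its nonzero subrepresentations. Move the row of $\lambda_1$ to the last place, and take a nonzero fixed vector. It has a $G_{n-1}$-translate $\phi$ with $\ell(\phi)\ne0$. This vector is fixed by a group $\K_{L,L'}\subset G_{n-1}$, where $L/L'$ has type $(\lambda_2,\dots,\lambda_n)$.

Put $W=F^m\subset F^{n-1}$, and let $h\in\K_{L\cap W,L'\cap W}$. As $L\cap W$ is a direct summand of $L$, we can extend $h-1$ to a map $X\colon L\to L'\cap W$. Then $1+X\in\K_{L,L'}$, and $1+X=uh$ with $u\in U$ in the kernel of the character. Hence $h$ fixes $\ell(\phi)$. Since $(L\cap W)/(L'\cap W)$ is a submodule of $L/L'$, the first assertion follows. The second follows by iteration and \eqref{eq:AKY}.
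\end{proof}

\subsection{Jacquet modules}
We write $r_P$ for the normalized Jacquet functor, and $r_\mu$ when $P$ is standard with block sizes $\mu_1,\mu_2,\dots$. The following is a familiar form of Jacquet's lemma.

\begin{lem}\label{lem:jacquet}
Let $P=MN$ and $M\overline N$ be opposite parabolic subgroups. Let $J=(J\cap N)(J\cap M)(J\cap\overline N)$ be a compact open subgroup, and let $\theta$ be a character of $J$ that is trivial on $J\cap N$ and $J\cap\overline N$. If $\theta|_{J\cap M}$ occurs in $r_P(\pi)$, then $\theta$ occurs in $\pi$.
\end{lem}
\begin{proof}
Take $\phi\in\pi$ that transforms by $\theta$ under $J\cap M$ and has nonzero image in $r_P(\pi)$. After translating by a suitable central element of $M$, we may assume that $J\cap\overline N$ fixes $\phi$. The $\theta$-isotypic projection of $\phi$ is then its average over $J\cap N$, which has the same image as $\phi$ in $r_P(\pi)$.
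\end{proof}

Let $R$ be the Grothendieck ring either of the unipotent representations, in which case we put $d=1$, or of the representations supported on the line of a cuspidal $\rho\in\Irr(G_d)$. It is a polynomial ring on the classes $Z(\Delta)$ \cite[7.5]{Z}. Let $\ch$ be the ring homomorphism from $R$ to symmetric functions given by $\ch Z(\Delta)=\sfh_{l(\Delta)}$.

\begin{lem}\label{lem:ch}
Let $\pi=Z(\mm)\in R$, and let $\nu$ be the partition formed by the lengths of the segments of $\mm$.
\begin{enumerate}
\item $\ch\pi$ is a non-negative combination of Schur functions, and $\sfs_\nu$ occurs in it.
\item For $|\kappa|=|\nu|$, the number of generic constituents of $r_{d\kappa}(\pi)$ is $\langle\ch\pi,\sfe_\kappa\rangle$. It is positive if $\kappa\dom\nu'$.
\end{enumerate}
\end{lem}
\begin{proof}
In the unipotent case, consider the representation of $\GL_n(\F_q)$ on the vectors fixed by $1+\varpi M_n(\oo)$. For the standard module of $\mm$, it is the permutation representation on flags of type $\nu$. This corresponds to $\sfh_\nu$ under the usual bijection between unipotent characters and Schur functions. By linearity, the Schur coefficients of $\ch\pi$ are multiplicities of unipotent characters, so they are non-negative.

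The general case follows because the multiplicities in standard modules depend only on the endpoints of the segments, and not on $\rho$. Indeed, by \cite[Chapter 7]{BK} they are multiplicities for an affine Hecke algebra of type $A$ with parameter a power of $q$, and these do not depend on the parameter \cite[Theorem 8.6.23]{CG}.

By \cite[7.1]{Z}, the difference between $\pi$ and its standard module is a combination of standard modules of multisegments obtained from $\mm$ by elementary operations. Their partitions of lengths strictly dominate $\nu$. So the coefficient of $\sfs_\nu$ is $1$, and (1) is proved.

It suffices to check the formula in (2) for standard modules. The Jacquet modules of $Z(\Delta)$ are obtained by cutting $\Delta$ into consecutive pieces. A standard module has one generic constituent if all its segments have length one, and none otherwise. By the geometric lemma, the number in question is therefore the number of $0$--$1$ matrices with row sums $\nu$ and column sums $\kappa$, which is $\langle\sfh_\nu,\sfe_\kappa\rangle$. Finally, by (1), $\langle\ch\pi,\sfe_\kappa\rangle$ is at least the Kostka number $K_{\nu',\kappa}$, which is positive for $\kappa\dom\nu'$.
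\end{proof}

\section{Proof of the main theorem: the unipotent case}\label{sec:unip}
Let $\Psi$ be the ring homomorphism from symmetric functions to the completed Hall algebra that sends $\sfh_i$ to the characteristic function of the modules whose minimal number of generators is $i$. (These functions were also used in \cite[Section 6.4]{AKY}.) If $f$ is homogeneous of degree $N$, then $\Psi(f)$ vanishes on modules of length less than $N$.

\begin{lem}\label{lem:schur}
Let $|\kappa|=|\mu|=N$. Then $\Psi(\sfs_\kappa)(M_\mu)$ is positive if $\mu\dom\kappa'$, and is zero otherwise.
\end{lem}
\begin{proof}
For $|\nu|=N$, the value $\Psi(\sfh_\nu)(M_\mu)$ counts the filtrations of $M_\mu$ with graded pieces $\F_q^{\nu_1},\F_q^{\nu_2},\dots$. It depends on $\oo$ only through $q$ \cite[II.4]{M}. Hence it is the number of flags $V_\bullet$ of type $\nu$ in $\F_q^N$ with $xV_i\subset V_{i-1}$, where $x$ is the nilpotent Jordan matrix of type $\mu$. Such a flag satisfies $V_i\subset\ker x^i$, so it exists only if $\mu\dom\nu'$. Since $\sfs_\kappa$ is a combination of the $\sfh_\nu$ with $\kappa\dom\nu$, the vanishing follows.

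Let $J=1+\varpi M_N(\oo)$, and define a character of $J$ by $\theta_\mu(1+\varpi X)=\psi(\varpi^{-1}\tr(xX))$. Restrict to $J$ a unipotent standard module with partition of lengths $\nu$. It is a direct sum of representations $\mathrm{Ind}_{J\cap P}^J\one$, one for each flag of type $\nu$ in $\F_q^N$, where $P$ stabilizes a lift of the flag. The character $\theta_\mu$ is trivial on $J\cap P$ exactly when $xV_i\subset V_{i-1}$ for all $i$. By linearity, for every unipotent $\sigma\in\Irr(G_N)$,
\begin{equation}\label{eq:theta}
\Psi(\ch\sigma)(M_\mu)=\text{the multiplicity of $\theta_\mu$ in $\sigma$}.
\end{equation}

If $\mu=(N)$, then $\Psi(\sfh_\nu)(M_\mu)=\langle\sfh_\nu,\sfe_N\rangle$, since both sides are $1$ for $\nu=(1^N)$ and $0$ otherwise. By \eqref{eq:theta} and Lemma \ref{lem:ch} (2), $\theta_{(N)}$ occurs in every generic unipotent $\sigma\in\Irr(G_N)$.

Now let $\sigma=Z(\sum_i[1-i,\kappa_i-i]_{\one})$. This is a ladder representation. The determinantal formula \cite{LM} and the Jacobi--Trudi identity give $\ch\sigma=\det(\sfh_{\kappa_i-i+j})=\sfs_\kappa$. If $\mu\dom\kappa'$, then $r_\mu(\sigma)$ has a generic constituent by Lemma \ref{lem:ch} (2), and so it contains $\bigotimes_i\theta_{(\mu_i)}$. By Lemma \ref{lem:jacquet}, $\theta_\mu$ occurs in $\sigma$, and \eqref{eq:theta} finishes the proof.
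\end{proof}

\begin{prop}\label{prop:unip}
If $\pi\in\Irr(G_n)$ is unipotent, then $\Lev(\pi)=\Horn(\Sigma_\pi)$.
\end{prop}
\begin{proof}
The inclusion $\subset$ follows from Proposition \ref{prop:tail} and Lemma \ref{lem:horn} (3). Any element of $\PP_n$ containing a level is a level. So by Lemma \ref{lem:horn} (2) and (3), it remains to show that every $\mu\dom\lambda_\pi$ is a level.

For a unipotent segment $\Delta$ of length $l$, the representation $Z(\Delta)$ is an unramified character, so that $d_{Z(\Delta)}=\Psi(1+\sfh_1+\dots+\sfh_l)$. By \eqref{eq:mackey}, it follows that $d_\pi$ is the image under $\Psi$ of $(\ch\pi)(1,x_1,x_2,\dots)$. Adjoining a variable equal to $1$ preserves Schur positivity. Hence, by Lemma \ref{lem:ch} (1),
\[
d_\pi=\sum_\kappa b_\kappa\Psi(\sfs_\kappa),\qquad b_\kappa\ge0 .
\]
Let $N$ be the least size of a $\kappa$ with $b_\kappa>0$. Then $\pi$ has no level of size less than $N$. By Lemma \ref{lem:schur}, its levels of size $N$ form a non-empty set that is closed under going down in the dominance order. By \eqref{eq:AKY}, we have $N=c_\pi$, and this set contains $\lambda_\pi$.
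\end{proof}

\section{A positive formula for the dimensions}\label{sec:formula}
The \emph{slopes} of $\gamma\in G_n$ are the numbers $-\val(x)$, where $x$ runs over its eigenvalues. They are locally constant in $\gamma$. We call $\gamma$ \emph{isoclinic} if they are all equal, and we write $\one_\iso$ for the characteristic function of the isoclinic elements. Put $G_n^b=\{g\in G_n\mid\val\det g=b\}$.

In this section, $c\ge n$ is an integer, and
\[
k=\gcd(n,c),\qquad n=kd_0,\qquad c=kc_0 .
\]

\subsection{Some Iwahori double cosets}
Extend the standard basis $v_1,\dots,v_n$ of $F^n$ to a family $(v_i)_{i\in\Z}$ by $v_{i+n}=\varpi v_i$. Put
\[
L_i=\sum_{j\ge i}\oo v_j,\qquad \fP^a=\{X\in M_n(F)\mid XL_i\subset L_{i+a}\text{ for all }i\}.
\]
The group $\II=(\fP^0)^\times$ is the lower triangular Iwahori subgroup. The annihilator of $\fP^a$ for the pairing $\psi(\tr XY)$ is $\fP^{1-n-a}$. We realize the extended affine Weyl group $\widetilde W$ as the group of monomial matrices whose nonzero entries are powers of $\varpi$. Its elements of length zero are the powers of $\tau\colon v_i\mapsto v_{i+1}$.

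For $X\in\fP^{-c-1}$, define $x_i(X)\in\F_q$ by
\[
Xv_{i+1}\equiv x_i(X)\,v_{i-c}\mod L_{i+1-c}.
\]
This depends only on $i$ modulo $n$, and $(x_1,\dots,x_n)$ identifies $\fP^{-c-1}/\fP^{-c}$ with $\F_q^n$.

A partition $\alpha$ of $k$ cuts $\{1,\dots,k\}$ into consecutive \emph{blocks} of sizes $\alpha_1,\alpha_2,\dots$. Let $S_\alpha$ be the set of $i$ such that $i$ and $i+1$ lie in the same block. Put
\begin{align*}
Y_\alpha&=\{X\in\fP^{-c-1}\mid\text{for $1\le i\le n$, we have $x_i(X)\ne0$ exactly when $i\in S_\alpha$}\},\\
C_\alpha&=Y_\alpha\cap G_n^{-c}.
\end{align*}

\begin{lem}\label{lem:cells}
\begin{enumerate}
\item We have $C_\alpha=\II w_\alpha\II$, where $w_\alpha\in\widetilde W$ has minimal length in its conjugacy class. The $w_\alpha$ represent the isoclinic conjugacy classes of $\widetilde W$ contained in $G_n^{-c}$. The class of $w_\alpha$ meets $\GL_n(\oo)\varpi^{-c_0\alpha}\GL_n(\oo)$.
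\item For $\gamma\in C_\alpha$, the element $\varpi^{c_0}\gamma^{d_0}$ stabilizes $L_{1+\alpha_1+\dots+\alpha_b}$ for every $b\ge0$. In particular, $\gamma$ is isoclinic.
\item $C_\alpha$ contains a semisimple element with at most $d_0\alpha_1$ distinct eigenvalues.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\tau^cC_\alpha$ consists of the $h\in\GL_n(\oo)$ whose reduction $\bar h$ satisfies $\bar h_{i,j}=0$ for $j>i+1$, and $\bar h_{i,i+1}\ne0$ exactly when $i\in S_\alpha$. It is bi-$\II$-invariant. It contains just one permutation matrix $u_\alpha$, which is a cycle on each block and has length $|S_\alpha|$. Thus $C_\alpha=\II w_\alpha\II$ with $w_\alpha=\tau^{-c}u_\alpha$.

For $h\in\GL_k(\oo)$, put $\gamma(h)=\tau^{-c}\diag(h,\one_{n-k})$. Since $\gcd(c_0,d_0)=1$, the element $\tau^{-c}$ permutes the summands of $F^n=(F^k)^{d_0}$ in a single cycle. Hence
\begin{equation}\label{eq:power}
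\gamma(h)^{d_0}=\varpi^{-c_0}\diag(h,\dots,h).
\end{equation}
So $w_\alpha$ has one cycle for each block, of length $d_0\alpha_b$, and the product of the entries along it is $\varpi^{-c_0\alpha_b}$. Conjugacy classes in $\widetilde W$ are classified by the lengths and the products of their cycles. In an isoclinic class in $G_n^{-c}$, a cycle of length $m$ has product $\varpi^{-mc_0/d_0}$, so that $d_0\mid m$. Thus the $w_\alpha$ represent these classes. The class of $w_\alpha$ contains a matrix in which each cycle has only one entry different from $1$, and this matrix lies in $\GL_n(\oo)\varpi^{-c_0\alpha}\GL_n(\oo)$.

The element $\tau^{-c}$ has $k$ cycles, and multiplication by a simple reflection changes the number of cycles by one. So an element of $\widetilde W\cap G_n^{-c}$ with $k-|S_\alpha|$ cycles has length at least $|S_\alpha|$. This completes the proof of (1).

If $i\equiv\alpha_1+\dots+\alpha_b\bmod k$, then $x_i(\gamma)=0$. Hence $\gamma L_{i+1}\subset L_{i+1-c}$, and equality holds because $\val\det\gamma=-c$. As $k\mid c$, we can iterate this $d_0$ times to get (2).

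For (3), choose distinct units $z_1,z_2,\dots$. Let $h$ be block diagonal, its $b$-th block being the companion matrix of $\prod_{i\le\alpha_b}(T-z_i)$ with ones on the superdiagonal. Then $\gamma(h)\in C_\alpha$. By \eqref{eq:power}, it is killed by the separable polynomial $\prod_{i\le\alpha_1}(\varpi^{c_0}T^{d_0}-z_i)$.
\end{proof}

\begin{prop}\label{prop:cocenter}
Let $f\ge0$ be a compactly supported bi-$\II$-invariant function on $G_n^{-c}$. There are numbers $a_\alpha(f)\ge0$ such that
\[
D(f\one_\iso)=\sum_{|\alpha|=k}a_\alpha(f)\,D(\one_{C_\alpha})
\]
for every conjugation invariant distribution $D$ on $G_n$, and such that $a_\alpha(f)>0$ if $f$ is nonzero at some $\widetilde W$-conjugate of $w_\alpha$.
\end{prop}
\begin{proof}
Let $T_w=\one_{\II w\II}$, and write $\equiv$ for congruence modulo commutators in the Iwahori--Hecke algebra. We use the following results of He--Nie \cite[Sections 2 and 5]{HN}, for a conjugacy class $\mathcal O$ of $\widetilde W$.
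\begin{itemize}
\item[(a)] Each $w\in\mathcal O$ can be carried to an element of minimal length by conjugations by simple reflections, none of which increases the length.
\item[(b)] If $w,w'\in\mathcal O$ have minimal length, then $T_w\equiv T_{w'}$.
\item[(c)] Some element of minimal length has the form $ux$, where $u$ lies in a finite standard parabolic subgroup $W_J$, and $x$ is minimal in $W_JxW_J$, normalizes $J$, and satisfies $\ell(x^m)=m\ell(x)$ for all $m\ge1$.
\end{itemize}
For a simple reflection $s$, we have $T_w\equiv T_{sws}$ if $\ell(sws)=\ell(w)$, and $T_w\equiv qT_{sws}+(q-1)T_{sw}$ if $\ell(sws)<\ell(w)$. By (a), (b) and induction on the length, $T_w$ is congruent to a non-negative combination of the $T_{w_{\mathcal O}}$, where $w_{\mathcal O}$ is any chosen element of minimal length in $\mathcal O$. In this combination, the class of $w$ has a positive coefficient.

Write $f$ as a non-negative combination of the $T_w$, and apply the invariant distribution $D(\,\cdot\,\one_\iso)$. By Lemma \ref{lem:cells}, the isoclinic classes give the terms $D(\one_{C_\alpha})$. For any other class, take $w_{\mathcal O}=ux$ as in (c). The compact group $P_J=\II W_J\II$ satisfies $P_J\cdot\II x\II=\II x\II\cdot P_J$. So every $g\in\II ux\II$ satisfies $g^m\in P_Jx^m\II$ for all $m\ge1$. Therefore all such $g$ have the same largest slope, and they also have the same sum of slopes. Since $ux$ is not isoclinic, none of them is, and the class contributes zero.
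\end{proof}

Let $\vol$ be the additive Haar measure on $M_n(F)$ that gives $M_n(\oo)$ volume $1$. For $\lambda\in\PP_n$, let $f_\lambda$ be the restriction to $G_n^{-c}$ of the average, under conjugation by $\GL_n(\oo)$, of
\[
\frac{\vol(\varpi^\lambda M_n(\oo))}{\vol(\K_\lambda)}\,\one_{M_n(\oo)\varpi^{-\lambda}} .
\]
It is non-negative, compactly supported and bi-$\GL_n(\oo)$-invariant. We put $a_\alpha(\lambda)=a_\alpha(f_\lambda)$.

\begin{cor}\label{cor:a}
\begin{enumerate}
\item We have $a_\alpha(c_0\alpha)>0$.
\item Let $\gamma\in G_n^{-c}$ be semisimple and isoclinic. Then $\lambda\in\Lev(\gamma)$ if and only if $\gamma$ is conjugate to an element of $C_\alpha$ for some $\alpha$ with $a_\alpha(\lambda)>0$.
\item If $a_\alpha(\lambda)>0$, then $\diag(\lambda)\ge\frac cn(P_1+\dots+P_{d_0\alpha_1})$ for some orthogonal projections $P_i$ whose ranks add up to $n$.
\end{enumerate}
\end{cor}
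\begin{proof}
Part (1) follows from Lemma \ref{lem:cells} (1). For (2), take for $D$ the orbital integral of $\gamma$, a positive measure whose support is the conjugacy class. For (3), apply (2) and Proposition \ref{prop:matrix} to the element in Lemma \ref{lem:cells} (3).
\end{proof}

\subsection{The formula}
Since $c\ge n$, the set $J=1+\fP^{c+1-n}$ is a pro-$p$ group. Each $\xi\in\fP^{-c-1}/\fP^{-c}$ defines a character $\theta_\xi(1+X)=\psi(\tr\xi X)$ of $J$. For $\pi\in\Irr(G_n)$, let $m_\alpha(\pi)$ be the sum of the multiplicities in $\pi$ of the characters $\theta_\xi$ with $\xi\in Y_\alpha/\fP^{-c}$.

\begin{thm}\label{thm:formula}
Let $\pi\in\Irr(G_n)$ be supported on a ramified line, and take $c=c_\pi$. Then, for every $\lambda\in\PP_n$,
\[
\dim\pi^{\K_\lambda}=\sum_{|\alpha|=k}a_\alpha(\lambda)\,m_\alpha(\pi).
\]
\end{thm}
\begin{proof}
Put $t=c/n\ge1$. Let $\sigma\in\Irr(G_m)$ be supported on the same line as $\pi$, with character $\Theta_\sigma$. Then $c_\sigma=mt$ and $L(s,\sigma)=L(s,\widetilde\sigma)=1$. So the zeta integrals of $\sigma$ and $\widetilde\sigma$ are Laurent polynomials in $q^{-s}$, and the gamma factor is a nonzero multiple of $q^{-c_\sigma s}$.

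For a Schwartz function $f$ on $M_m(F)$, put
\[
\Phi_f(g)=\int_{M_m(F)}f(X)\,\psi(\tr X(1-g))\,dX .
\]
Its Fourier transform is $X\mapsto f(X)\psi(\tr X)$. In the functional equation \cite[Theorem 3.3]{GJ} for $\Phi_f$, compare the coefficients of each power of $q^{-s}$. This gives an identity of operators of finite rank on $\sigma$. Taking traces, we obtain for each $b\in\Z$
\begin{equation}\label{eq:GJ}
\int_{G_m^b}\Phi_f(g)\Theta_\sigma(g)\,dg
=\epsilon_{\sigma,b}\int_{G_m^{-c_\sigma-b}}f(\gamma)\psi(\tr\gamma)\Theta_\sigma(\gamma^{-1})\,d\gamma,
\end{equation}
where $\epsilon_{\sigma,b}\ne0$ does not depend on $f$. Here the Haar measure of $G_m$ is chosen to agree with $\vol$ on $G_m^0$.

Let $D(f)$ be the common value of the two sides for $\sigma=\pi$ and $b=0$. The right side shows that $D$ is an invariant distribution on $G_n^{-c}$. We compute two values of $D$ from the left side. If $A\subset M_n(F)$ is a lattice with annihilator $A^\perp$, and $f=\one_{\xi+A^\perp}$, then
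\begin{equation}\label{eq:fourier}
\Phi_f(1+X)=\vol(A)^{-1}\psi(-\tr\xi X)\one_A(X).
\end{equation}
Take first $A=\varpi^\lambda M_n(\oo)$, for which $(1+A)\cap G_n^0=\K_\lambda$, and then $A=\fP^{c+1-n}$. We get
\[
D(f_\lambda)=\dim\pi^{\K_\lambda},\qquad D(\one_{C_\alpha})=m_\alpha(\pi).
\]
In view of Proposition \ref{prop:cocenter}, it remains to prove that $D(f_\lambda)=D(f_\lambda\one_\iso)$.

A non-isoclinic element of $G_n^{-c}$ has a largest slope $t'>t$, with some multiplicity $m<n$. Fix $m$ and $t'$, and let $\Omega\subset G_n$ be the set of all elements with these two invariants. It suffices to show that $D(f_\lambda\one_\Omega)=0$. Let $P=MN$ be the standard parabolic subgroup with $M=G_m\times G_{n-m}$. Let $\Omega_1\subset G_m$ be the set of elements with all slopes equal to $t'$, and $\Omega_2\subset G_{n-m}$ the set of those with all slopes less than $t'$. The conjugacy classes in $\Omega$ correspond bijectively to the $M$-classes in $\Omega_1\times\Omega_2$.

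For regular $\gamma\in\Omega_1\times\Omega_2$, conjugation by $\gamma^{-1}$ contracts $N$. Casselman's theorem \cite[Theorem 5.2]{C2} gives
\[
\delta_P(\gamma)^{1/2}\Theta_\pi(\gamma^{-1})=\Theta_{r_P(\pi)}(\gamma^{-1}).
\]
Moreover, $\delta_P(\gamma)$ is the absolute value of the Weyl discriminant of $\gamma$ relative to $(G_n,M)$. Let $f_{\lambda,P}$ be the normalized constant term of $f_\lambda$. By the Weyl integration formula and the descent formula for orbital integrals, $D(f_\lambda\one_\Omega)$ is a multiple of
\[
\int_{\Omega_1\times\Omega_2}f_{\lambda,P}(\gamma)\,\psi(\tr\gamma)\,\Theta_{r_P(\pi)}(\gamma^{-1})\,d\gamma .
\]
The function $f_{\lambda,P}$ is a finite sum of products of compactly supported spherical functions on $G_m$ and $G_{n-m}$. So the integral is a finite sum of products, each of which has a factor of the form
\[
\int_{\Omega_1}f_1(\gamma)\,\psi(\tr\gamma)\,\Theta_\sigma(\gamma^{-1})\,d\gamma,
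\]
with $f_1$ spherical and $\sigma\in\Irr(G_m)$ supported on the line of $\pi$.

Put $c'=mt'$, an integer larger than $c_\sigma\ge m$. Apply Proposition \ref{prop:cocenter} with $(m,c')$ in place of $(n,c)$. It shows that this factor is a linear combination of the right sides of \eqref{eq:GJ} for $b=c'-c_\sigma$ and $f=\one_{Y_\beta}$, where the sets $Y_\beta$ are formed with $(m,c')$. By \eqref{eq:fourier}, $\Phi_f$ is supported in $1+\fP^{c'+1-m}\subset G_m^0$. Since $b\ne0$, the left side of \eqref{eq:GJ} vanishes. This proves the theorem.
\end{proof}

\section{Proof of the main theorem: the case where $L(s,\pi)=1$, and conclusion}\label{sec:ram}
In Sections \ref{sec:nec} and \ref{sec:suff}, we fix a ramified cuspidal $\rho\in\Irr(G_d)$, and write
\[
e=\gcd(d,c_\rho),\qquad d=ed_0,\qquad c_\rho=ec_0 .
\]
Let $\pi=Z(\Delta_1+\dots+\Delta_r)$ be supported on the line of $\rho$, and let $\nu$ be the partition formed by the $l(\Delta_i)$. Section \ref{sec:formula} applies with $n=d|\nu|$, $c=c_\rho|\nu|$ and $k=e|\nu|$. Note that $\lambda_\pi=c_\rho\nu'$.

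\subsection{Necessity}\label{sec:nec}

\begin{prop}\label{prop:nec}
We have $\Lev(\pi)\subset\Horn(\Sigma_\pi)$.
\end{prop}
\begin{proof}
Since $\pi$ is a subquotient of $Z(\Delta_1)\times\dots\times Z(\Delta_r)$, the formula \eqref{eq:mackey} and Lemma \ref{lem:horn} (1) reduce us to the case of a single segment, say of length $l$.

Let $\lambda\in\Lev(\pi)$. By Theorem \ref{thm:formula}, there is an $\alpha$ with $a_\alpha(\lambda)>0$ and $m_\alpha(\pi)>0$. By the same theorem and Corollary \ref{cor:a} (1), the partition $c_0\alpha$ is also a level of $\pi$. It has size $lc_\rho$, and $c_{\pi^{(1)}}=(l-1)c_\rho$. So Proposition \ref{prop:tail} gives $c_0\alpha_1\le c_\rho$, that is, $d_0\alpha_1\le d$. By Corollary \ref{cor:a} (3),
\[
\diag(\lambda)\ge\frac{c_\rho}{d}(P_1+\dots+P_d)
\]
for orthogonal projections $P_i$, possibly zero, whose ranks add up to $dl$.

If some $P_i$ has rank greater than $l$, then some $P_j$ has rank less than $l$, and there is a line in the image of $P_i$ that is orthogonal to the image of $P_j$. Moving the projection onto this line from $P_i$ to $P_j$ does not change the sum. Repeating this, we make all the ranks equal to $l$.
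\end{proof}

\subsection{Sufficiency}\label{sec:suff}

\begin{lem}\label{lem:m}
If $\kappa\dom\nu'$, then $m_{e\kappa}(\pi)>0$.
\end{lem}
\begin{proof}
We first show that $m_{(k)}(\pi)>0$ if $\pi$ is generic. In this case $\lambda_\pi=(c,0,\dots,0)$ is a level, so there is an $\alpha$ with $a_\alpha(\lambda_\pi)m_\alpha(\pi)>0$. As $\diag(\lambda_\pi)$ has rank one, the projections in Corollary \ref{cor:a} (3) have rank at most one. Hence $n\le d_0\alpha_1$, and $\alpha=(k)$.

In general, put $\alpha=e\kappa$. Let $Z_b$ be the set of integers congruent modulo $k$ to an element of the $b$-th block, and let $V_b$ be the span of the $v_i$ with $i\in Z_b$. Then $F^n=\bigoplus_bV_b$ and $\dim V_b=d_0\alpha_b=d\kappa_b$. Let $P=MN$ be a parabolic subgroup with $M=\prod_b\GL(V_b)$. Since $M$ contains the diagonal torus, $J=1+\fP^{c+1-n}$ has an Iwahori factorization with respect to $P$. For $i\in S_\alpha$, the integers $i+1$ and $i-c$ lie in the same $Z_b$. Hence each $\xi\in Y_\alpha/\fP^{-c}$ has a representative in $\bigoplus_b\mathrm{End}(V_b)$, and $\theta_\xi$ is trivial on $J\cap N$ and $J\cap\overline N$.

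Number the elements of $Z_b$ increasingly by $\Z$, giving the number $1$ to the first element of the $b$-th block. Translation by $k$ becomes translation by $\alpha_b$. The lattice $\fP^{c+1-n}$ consists of the $X$ that send each $v_i$ into the $\oo$-span of the $v_j$ with $j>i+(c_0-d_0)k$. It follows that $J\cap\GL(V_b)$ is the group $J$ formed with the pair $(d_0\alpha_b,c_0\alpha_b)$ in place of $(n,c)$. Likewise, the characters $\theta_\xi|_{J\cap M}$ with $\xi\in Y_\alpha/\fP^{-c}$ are exactly the products over $b$ of the characters attached to these pairs and the one-row partitions $(\alpha_b)$.

By Lemma \ref{lem:ch} (2), $r_P(\pi)$ has a generic constituent $\bigotimes_b\sigma_b$. The conductor of $\sigma_b$ is $c_0\alpha_b$, and $m_{(\alpha_b)}(\sigma_b)>0$ by the first paragraph. So some $\theta_\xi|_{J\cap M}$ occurs in $r_P(\pi)$, and Lemma \ref{lem:jacquet} applies.
\end{proof}

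We now attach a matrix to $\pi$. For $1\le i\le r$, choose a monic $p_i\in\oo[X]$ of degree $e$ whose reduction is irreducible and different from $X$. Let $\gamma_\pi$ be multiplication by $T$ on
\[
\bigoplus_{i=1}^r\Bigl(F[T]/\bigl(p_i(\varpi^{c_0}T^{d_0})\bigr)\Bigr)^{\oplus l(\Delta_i)}\cong F^n .
\]
Each $p_i(\varpi^{c_0}T^{d_0})$ has $d$ distinct roots, of valuation $-c_\rho/d$. By adding elements of $\pp$ to the $p_i$, we can make these sets of roots disjoint from each other and from any given finite set. Then $\gamma_\pi$ is semisimple with profile $\Sigma_\pi$.

\begin{prop}\label{prop:suff}
We have $\Horn(\Sigma_\pi)\subset\Lev(\pi)$.
\end{prop}
\begin{proof}
Let $\lambda\in\Horn(\Sigma_\pi)$. By Proposition \ref{prop:matrix}, $\lambda\in\Lev(\gamma_\pi)$. By Corollary \ref{cor:a} (2), we may conjugate $\gamma_\pi$ into $C_\alpha$ for some $\alpha$ with $a_\alpha(\lambda)>0$.

By Lemma \ref{lem:cells} (2), the element $\varpi^{c_0}\gamma_\pi^{d_0}$ acts on the $\F_q$-vector space
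\[
L_{1+\alpha_1+\dots+\alpha_{b-1}}/L_{1+\alpha_1+\dots+\alpha_b}
\]
of dimension $\alpha_b$. It is killed by $\prod_ip_i$, whose reduction has only irreducible factors of degree $e$. Hence $e\mid\alpha_b$ for all $b$, and we can write $\alpha=e\kappa$.

By Corollary \ref{cor:a} (1) and (2), the partition $c_0\alpha=c_\rho\kappa$ lies in $\Lev(\gamma_\pi)=\Horn(\Sigma_\pi)$. It has the same size as $\lambda_\pi=c_\rho\nu'$, so Lemma \ref{lem:horn} (2) gives $\kappa\dom\nu'$. Thus $m_\alpha(\pi)>0$ by Lemma \ref{lem:m}, and $\pi^{\K_\lambda}\ne0$ by Theorem \ref{thm:formula}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in characteristic zero]
Write $\pi=\pi_0\times\dots\times\pi_r$ as in \eqref{eq:lines}. By Propositions \ref{prop:unip}, \ref{prop:nec} and \ref{prop:suff}, we have $\Lev(\pi_i)=\Horn(\Sigma_{\pi_i})$ for each $i$. Then \eqref{eq:mackey} and Lemma \ref{lem:horn} (1) show that (1) implies (2).

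Let $\gamma_0$ be a diagonal matrix with profile $\Sigma_{\pi_0}$, and let $\gamma_i=\gamma_{\pi_i}$ for $i\ge1$. Choose them so that no two have a common eigenvalue. Then $\gamma=\gamma_0\oplus\dots\oplus\gamma_r$ has profile $\Sigma_\pi$. By Proposition \ref{prop:matrix}, each of (2) and (3) is equivalent to $\lambda\in\Lev(\gamma)$. If this holds, Lemma \ref{lem:graded} gives a filtration of $M_\lambda$ whose graded pieces have types in $\Lev(\gamma_i)=\Horn(\Sigma_{\pi_i})=\Lev(\pi_i)$. Now \eqref{eq:mackey} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro} in characteristic zero]
A ramified cuspidal $\rho\in\Irr(G_d)$ of depth zero has $c_\rho=d$. So if $\pi$ has depth zero, every $t_j$ is $0$ or $1$. Hence (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:horn} (2), (3). Part (2) is the last assertion of Proposition \ref{prop:matrix} for the matrix $\gamma$ above.
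\end{proof}

\subsection{Positive characteristic}\label{sec:charp}
Suppose that $F$ has positive characteristic. Fix $\pi$, and choose $m\ge1$ such that $(m,\dots,m)$ is a level of $\pi$. Let $F'$ be a local field of characteristic zero with $\oo'/\pp'^{N}\cong\oo/\pp^N$, where $N$ is sufficiently large. Kazhdan's isomorphism between the Hecke algebras of level $(m,\dots,m)$ attaches to $\pi$ an irreducible representation $\pi'$ of $\GL_n(F')$. The fixed spaces of $\pi$ and $\pi'$ at this level are isomorphic as representations of $\GL_n(\oo/\pp^m)$. Hence $\pi$ and $\pi'$ have the same levels $\lambda$ with $\lambda_1\le m$.

By \cite[Theorem 6.1]{ABPS} (see also \cite[Section 7]{Ga}), the Langlands parameters of $\pi$ and $\pi'$ correspond under Deligne's isomorphism between the quotients of the two Weil groups by their $N$-th ramification subgroups. That isomorphism preserves dimensions, Artin conductors and unramified twists. So the multisegments of $\pi$ and $\pi'$ correspond, with the same numbers $d$ and $c_\rho$ and the same endpoints. In particular, $\Sigma_\pi=\Sigma_{\pi'}$ and $\lambda_\pi=\lambda_{\pi'}$. Since $m$ can be taken arbitrarily large, Theorem \ref{thm:main} and Corollary \ref{cor:intro} for $F$ follow from the case of characteristic zero.

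\end{document}
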